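\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alem}{Lemma}[section]
\newtheorem{acor}[alem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{idefi}[ithm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\h}{\mathfrak h}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

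\title{An obstruction to realizing prisms by cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topological periodic homology turns certain even cyclotomic \(\E_\infty\)-rings into prisms. Scholze asked which prisms arise in this way, and how functorially. We show that over every non-zero transversal prism there is a prism that does not arise. Over the Breuil--Kisin prism our example is a complete Noetherian local domain. We also show that regular prisms cannot be realized functorially, not even by modules. Over a \(p\)-torsion free base, both failures disappear exactly when the base is crystalline up to a Frobenius twist. The results hold at every prime.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Prismatic cohomology has one of its roots in homotopy theory. Bhatt, Morrow and Scholze (\cite{BMS}) computed the topological periodic homology of a perfectoid ring and found Fontaine's ring \(A_{\inf}\), together with its Frobenius and a distinguished divisor. The algebraic structure that appears in this computation was then axiomatized in \cite{BS}. We fix a prime \(p\) throughout.

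\begin{idefi}
A \emph{prism} is a \(\delta\)-ring \(A\), with Frobenius lift \(\phi\), together with an invertible ideal \(I\subset A\) such that \(A\) is derived \((p,I)\)-complete and \(p\in I+\phi(I)A\). It is \emph{crystalline} if \(I=pA\), and \emph{transversal} if \(A\) and \(A/I\) are \(p\)-torsion free.
\end{idefi}

It is natural to wonder whether every prism has a topological origin. In \cite{Scholze}, as recorded in \cite[Section 1.1]{CNY}, Scholze asked which prisms can be realized by cyclotomic spectra and how functorially this can be done. We use the following notion of realization. Since our main results are negative, we have kept its requirements weak.

By an \emph{even cyclotomic ring} we mean a connective \(p\)-complete \(\E_\infty\)-ring \(T\) with no odd homotopy groups, equipped with an \(S^1\)-action and an \(S^1\simeq S^1/C_p\)-equivariant \(\E_\infty\)-map \(\varphi:T\to T^{tC_p}\). We write \(\TP(T)=T^{tS^1}\). The map \(\varphi\) induces an endomorphism of \(\pi_0\TP(T)\), recalled in Section \ref{sec_hasse}.

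\begin{idefi} \label{def_real}
A \emph{realization} of a prism \((A,I)\) is an even cyclotomic ring \(T\) together with a ring isomorphism \(\pi_0\TP(T)\cong A\) such that:
\begin{enumerate}
\item the endomorphism induced by \(\varphi\) is \(\phi\),
\item the kernel of \(\pi_0\TP(T)\to\pi_0T^{tC_p}\) is \(\phi^r(I)A\) for some \(r\geq0\).
\end{enumerate}
A \emph{functorial realization} of a category of prisms is a functor from it to the \(\infty\)-category of even cyclotomic rings, together with such isomorphisms natural in the prism.
\end{idefi}

The integer \(r\) accommodates the different conventions for Frobenius twists.

Several families of prisms are known to be realizable. A perfect prism \((A,I)\) is realized by \(\THH(A/I;\Z_p)\), and the Breuil--Kisin prism \((\Z_p[[u]],(u-p))\) by the \(p\)-completion of \(\THH(\Z_p/\Sph[u])\), in both cases with \(r=1\) (\cite[Sections 6 and 11]{BMS}). For a quasiregular semiperfectoid ring \(S\), the Nygaard completion of the initial prism of \(S\) is realized by \(\THH(S;\Z_p)\), with \(r=0\) (\cite[Section 13]{BS}).

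A general source of examples is described in \cite[Section 1.1]{CNY}. There it is announced that prismatic cohomology relative to a \(\delta\)-ring (\cite{AKN}) comes from a cyclotomic spectrum whenever the \(\delta\)-ring lifts to the sphere spectrum. The same paper shows that a ring which lifts to the sphere carries a \(\delta\)-structure after \(p\)-completion. This is a useful obstruction to lifting, but it says nothing about prisms, which are \(\delta\)-rings to begin with.

In this paper, we show that realizations do not exist in general, and that they cannot be chosen functorially even for regular prisms. In fact, we determine all \(p\)-torsion free bases over which these problems are solvable. A \emph{power series prism} over \((A,I)\) is a ring \(A[[y_1,\dots,y_k]]\), \(k\geq0\), with a \(\delta\)-structure extending that of \(A\) and with the ideal generated by \(I\). For a graded ring \(B=\bigoplus_kB_k\) we write \(A\hot B=\prod_kA\otimes_{\Z_p}B_k\).

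\begin{ithm} \label{thm_main}
There is a finitely generated graded \(\delta\)-ring \(B\) over \(\Z_p\) such that, for every \(p\)-torsion free prism \((A,I)\), the following conditions are equivalent:
\begin{enumerate}
\item \(\phi^r(I)A=pA\) for some \(r\geq0\).
\item The \(p\)-torsion free prisms over \((A,I)\) admit a functorial realization.
\item The power series prisms over \((A,I)\) admit a functorial realization.
\item The prism \(A\hot B\) admits a realization.
\end{enumerate}
\end{ithm}

Condition (1) holds for crystalline prisms and fails for every non-zero transversal prism. Over the Breuil--Kisin prism we obtain a complete Noetherian local domain with no realization (Example \ref{ex_BK}). To our knowledge, no prism was previously known to be non-realizable.

The failure of functoriality has little to do with the multiplication. It is already visible on modules.

\begin{ithm}[Corollary \ref{cor_modules}] \label{thm_intro2}
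Let \(T\) be a realization of a non-zero transversal prism \((A,I)\). There is no functor \(F\) from power series prisms over \((A,I)\) to \(\TP(T)\)-modules with a natural isomorphism of \(\pi_*\TP(T)\)-modules
\[\pi_*F(R)\cong R\otimes_A\pi_*\TP(T).\]
\end{ithm}

The obstruction is the class \(v_1\). On the one hand, the fact that \(\varphi\) lifts the Frobenius forces a power of \(I\) to vanish modulo \((p,v_1)\). On the other hand, \(v_1\) is the coefficient of the operation \(\beta P^1\) in an Atiyah--Hirzebruch differential. We choose a representation of a finite group on which this differential is forced to vanish although \(\beta P^1\) does not. We then build the representation into a \(\delta\)-ring, in such a way that it can be recovered from any realization by \'etale descent.

Several ingredients are classical. Detecting \(\beta P^1\) on the classifying space of a finite group, and transporting it to algebraic geometry through a quotient that is free outside a locus of large codimension, goes back to Atiyah and Hirzebruch (\cite{AH}), who used the Godeaux--Serre construction (\cite{Serre}). Representations that fail to be realizable because of Steenrod operations were found by Carlsson (\cite{Carlsson}). Benson and Habegger (\cite{BH}) obtained such representations from cohomology classes, and ours is of the same kind.

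Theorem \ref{thm_main} does not classify the individual prisms that are realizable. We do not address the following questions.
\begin{enumerate}
\item Is every normal Noetherian transversal prism realizable?
\item Do regular prisms admit a realization that is functorial for flat maps?
\end{enumerate}

\section{Graded \(\delta\)-rings} \label{chap_rings}

The goal of this chapter is to construct the ring \(B\). In Section \ref{sec_graded} we explain how graded \(\delta\)-rings give rise to prisms. In Section \ref{sec_lattice} we construct the representation that carries the obstruction, and in Section \ref{sec_B} we build it into a ring. No homotopy theory beyond Steenrod operations is needed here. Unadorned tensor products of discrete modules are taken over \(\Z_p\).

\subsection{Prisms from graded rings} \label{sec_graded}

\begin{defi}
A \emph{graded \(\delta\)-ring} is a commutative graded ring \(Q=\bigoplus_{k\geq0}Q_k\), with \(Q_0=\Z_p\) and each \(Q_k\) finite free over \(\Z_p\), together with a Frobenius lift \(\phi\) satisfying \(\phi(Q_k)\subset Q_{pk}\). Morphisms preserve the grading and commute with \(\phi\).
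\end{defi}

Let \(A\) be a flat \(\Z_p\)-algebra. For a graded \(\Z_p\)-module \(N\) we put
\[A\hot N=\prod\nolimits_kA\otimes N_k.\]
This is an exact functor of \(N\). If \(Q\) is a graded \(\delta\)-ring, then \(A\hot Q\) is an \(A\)-algebra, and we denote by \(\epsilon:A\hot Q\to A\) the projection to degree zero. If \(Q\) is a polynomial ring on finitely many homogeneous generators, then \(A\hot Q\) is a power series ring over \(A\).

A \(p\)-torsion free prism is \(p\)-adically complete, so it is a flat \(\Z_p\)-algebra.

\begin{lem} \label{lem_prism}
Let \((A,I)\) be a \(p\)-torsion free prism, \(Q\) a graded \(\delta\)-ring, and \(R=A\hot Q\). Then \((R,IR)\) is a \(p\)-torsion free prism over \((A,I)\), functorial in \(Q\). It is transversal if \((A,I)\) is. It is Noetherian if \(A\) is Noetherian and \(Q\) is finitely generated.
\end{lem}

\begin{proof}
The ideals \(A\otimes Q_{\geq k}\) of the \(\delta\)-ring \(A\otimes Q\) are stable under \(\delta\), and \(R\) is the limit of the quotients by them. So \(R\) is a \(\delta\)-ring. As an \(A\)-module it is a product of copies of \(A\). Hence, it is \(p\)-torsion free and derived \((p,I)\)-complete. Since \(I\) is finite projective, the map \(I\otimes_AR\to R\) is a product of copies of the inclusion \(I\subset A\). Therefore, \(IR\) is invertible and \(R/IR\) is a product of copies of \(A/I\). The condition \(p\in I+\phi(I)A\) is inherited. Finally, if \(Q\) is finitely generated, then \(R\) is a quotient of a power series ring over \(A\) in finitely many variables.
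\end{proof}

We also record a reformulation of the first condition of Theorem \ref{thm_main}.

\begin{lem} \label{lem_nilp}
Let \((A,I)\) be a prism. Then \(\phi^r(I)A=pA\) for some \(r\geq0\) if and only if the image of \(I\) in \(A/p\) is nilpotent.
\end{lem}

\begin{proof}
The ideal \(I\) is finitely generated and \(\phi\) lifts the Frobenius. So \(I\) is nilpotent modulo \(p\) if and only if \(\phi^s(I)\subset pA\) for some \(s\). Assume this holds. Every prism satisfies \(p\in I^p+\phi(I)A\) (\cite[Lemma 3.1]{BS}). Applying \(\phi^s\) gives \(p\in p^pA+\phi^{s+1}(I)A\). As \(p\) lies in the Jacobson radical, we get \(\phi^{s+1}(I)A=pA\).
\end{proof}

\subsection{A representation} \label{sec_lattice}

We put
\[G=\Sigma_p\times\Sigma_p\quad\text{if \(p\) is odd},\qquad G=\Sigma_2\times\Sigma_2\times\Sigma_2\quad\text{if \(p=2\)}.\]
Let \(X\) be the disjoint union of one copy of \(\{1,\dots,p\}\) for each factor, with its faithful \(G\)-action. A \emph{Young subgroup} of \(G\) is the stabilizer of a function on \(X\). It is a product of Young subgroups of the factors.

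We write \(\beta\) for the integral Bockstein, \(Q_0\) and \(Q_1\) for the first two Milnor operations, and a bar for reduction modulo \(p\). For \(p=2\), the symbol \(P^1\) means \(\mathrm{Sq}^2\). Let \(q=2p-2\).

\begin{con} \label{con_w}
We define a class \(w\in H^a(G;\Z)\).

If \(p\) is odd, then \(H^*(\Sigma_p;\F_p)\) is the tensor product of an exterior algebra on a class \(\alpha\) of degree \(q-1\) and a polynomial algebra on \(\gamma=Q_0\alpha\). We normalize \(\alpha\) so that it restricts to \(b(Q_0b)^{p-2}\) on \(C_p\), where \(b\) generates \(H^1(C_p;\F_p)\). From \(Q_1b=(Q_0b)^p\) we get \(Q_1\alpha=\gamma^2\) and \(Q_1\gamma=0\). Using subscripts for the factors of \(G\), we put
\[w=\beta(\alpha_1\alpha_2),\qquad a=2q-1.\]

If \(p=2\), then \(H^*(G;\F_2)=\F_2[\alpha_1,\alpha_2,\alpha_3]\) with \(|\alpha_i|=1\) and \(Q_1\alpha_i=\alpha_i^4\). We put
\[w=\beta(\alpha_1\alpha_2\alpha_3+\alpha_1^3),\qquad a=4.\]

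In both cases we let \(\theta=\beta P^1\bar w\in H^{a+2p-1}(G;\Z)\). We keep the same names for the images of \(w\) and \(\theta\) in cohomology with \(\Z_p\)-coefficients.
\end{con}

\begin{lem} \label{lem_coh}
The following hold.
\begin{enumerate}
\item If \(H\) is a Young subgroup and \(1\leq k\leq p-2\), then \(H^{2k+1}(H;\Z_p)=0\) and \(H^{a+2k}(H;\Z_p)=0\).
\item \(\theta\notin w\cdot H^{2p-1}(G;\Z_p)\).
\end{enumerate}
\end{lem}

\begin{proof}
Since \(Q_0\bar w=0\), we have \(\bar\theta=\pm Q_1\bar w\).

Let \(p\) be odd. A proper Young subgroup of \(\Sigma_p\) has order prime to \(p\). So \(H\) has the \(\Z_p\)-cohomology of \(\Sigma_p^{\times j}\) for some \(j\leq2\). In positive degrees, \(H^i(\Sigma_p;\Z_p)\) is \(\Z/p\) if \(q\) divides \(i\), and zero otherwise. By the K\"unneth formula, an odd degree \(i\) with \(H^i(H;\Z_p)\neq0\) satisfies
\[i\equiv-1\pmod q\qquad\text{and}\qquad i\geq2q-1.\]
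For \(1\leq k\leq p-2\), the degree \(2k+1\) violates the inequality, and \(a+2k\) violates the congruence. This proves (1). The degree \(2p-1=q+1\) also violates the inequality, so \(H^{2p-1}(G;\Z_p)=0\). Now (2) follows from
\[Q_1\bar w=Q_1(\gamma_1\alpha_2-\alpha_1\gamma_2)=\gamma_1\gamma_2^2-\gamma_1^2\gamma_2\neq0.\]

Let \(p=2\). Then (1) is vacuous. We have
\[\bar w=\alpha_1\alpha_2\alpha_3(\alpha_1+\alpha_2+\alpha_3)+\alpha_1^4,\qquad Q_1\bar w=\sum_{\{i,j,k\}=\{1,2,3\}}\alpha_i^4\alpha_j^2\alpha_k.\]
The last sum is the Moore determinant, that is the product of the seven non-zero linear forms. If \(\bar w\) divided it, then \(\bar w\) would be a product of four distinct linear forms. Setting \(\alpha_2=0\) turns \(\bar w\) into \(\alpha_1^4\), so each of these forms would be \(\alpha_1\) or \(\alpha_1+\alpha_2\). This is impossible.
\end{proof}

\begin{con} \label{con_M}
Choose a resolution of \(\Z_p\) by finite free \(\Z_p[G]\)-modules and let \(\Omega\) be its \((a-1)\)-st syzygy. Then \(H^a(G;\Z_p)\cong\Ext^1_{\Z_p[G]}(\Omega,\Z_p)\), so \(w\) classifies an extension
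\[0\to\Z_p\to M\to\Omega\to0.\]
The module \(M\) is finite free over \(\Z_p\). We denote by \(m\in M^G\) the image of \(1\in\Z_p\).
\end{con}

\begin{prop} \label{prop_M}
Let \(A\) be a flat \(\Z_p\)-algebra.
\begin{enumerate}
\item \(w\cdot m=0\) in \(H^a(G;M)\).
\item Let \(H\) be a Young subgroup and let \(N\) be \(\Z_p[G/H]\) or \(\Z_p[G/H]\otimes M\). Then \(H^{a+2k}(G;A\otimes N)=0\) for \(1\leq k\leq p-2\).
\item If \(h\in A\) and \(\theta\cdot(h\otimes m)=0\) in \(H^{a+2p-1}(G;A\otimes M)\), then \(h\in pA\).
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) holds because the pushout of the extension along \(\Z_p\to M\) splits. For the other two, recall that \(H^i(H;\Omega)\cong H^{i-a+1}(H;\Z_p)\) for \(i\geq a\), and that under this identification the boundary map is multiplication by \(\pm w\). Thus, for \(i>a\), we have an exact sequence
\[H^{i-a}(H;\Z_p)\xrightarrow{\,w\,}H^i(H;\Z_p)\xrightarrow{\,m\,}H^i(H;M)\to H^{i-a+1}(H;\Z_p).\]
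By flatness, \(H^*(G;A\otimes N)\cong A\otimes H^*(G;N)\) for every \(N\).

Taking \(i=a+2k\), we get (2) from Lemma \ref{lem_coh} (1) and Shapiro's lemma. Taking \(H=G\) and \(i=a+2p-1\), we get \(\theta\cdot m\neq0\) from Lemma \ref{lem_coh} (2). Since \(\theta\) is killed by \(p\), the class \(\theta\cdot m\) defines an injection \(\F_p\to H^{a+2p-1}(G;M)\). It stays injective after tensoring with \(A\), which is (3).
\end{proof}

\subsection{A ring of invariants} \label{sec_B}

\begin{con} \label{con_B}
Let \(\Z_p[x]\) be the polynomial ring on variables \(x_{j,s}\), for \(1\leq j\leq2p+1\) and \(s\in X\). Let \(\Z_p[z]\) be the polynomial ring on variables \(z_s\), for \(s\in X\). All variables have degree \(1\), and \(\phi\) raises them to the \(p\)-th power. The group \(G\) acts on these graded \(\delta\)-rings through its action on \(X\).

The map \(M\to\Z_p[G]\otimes M\), \(\mu\mapsto\sum_gg\otimes g^{-1}\mu\), embeds \(M\) into a finite free \(\Z_p[G]\)-module and is split over \(\Z_p\). A monomial in the \(z_s\) with pairwise distinct exponents has trivial stabilizer, and the number of such monomials of degree \(n\) tends to infinity with \(n\). Hence, we can choose \(n\geq1\) and an equivariant embedding \(M\subset\Z_p[z]_n\) that is split over \(\Z_p\). We define
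\[D=\Z_p\oplus M\oplus\Z_p[z]_{>n}\subset\Z_p[z],\qquad C=\Z_p[x]\otimes D,\qquad B=C^G.\]
Products of elements of degree at least \(n\), as well as their images under \(\delta\), lie in \(\Z_p[z]_{>n}\). So \(D\) is a \(\delta\)-subring of \(\Z_p[z]\), and \(D\), \(C\) and \(B\) are graded \(\delta\)-rings. Note that \(m\in B_n\).
\end{con}

The polynomial ring \(\Z_p[x,z]\) is integral, hence finite, over \(B\). By the Artin--Tate lemma, \(B\) is a finitely generated \(\Z_p\)-algebra. Moreover, each \(B_k\) is a \(\Z_p\)-direct summand of \(\Z_p[x,z]_k\).

The variables \(x_{j,s}\) serve to make the action free outside a locus of large codimension. To express this, consider the discriminants
\[f_j=\prod_{s\neq s'}(x_{j,s}-x_{j,s'})\in B,\qquad1\leq j\leq2p+1,\]
where the product runs over ordered pairs of distinct elements of \(X\).

\begin{prop} \label{prop_B}
Let \(A\) be a flat \(\Z_p\)-algebra, \(R=A\hot B\) and \(R'=A\hot C\).
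\begin{enumerate}
\item Each \(R'[f_j^{-1}]\) is \'etale over \(R\).
\item Each \(f_j\) is a non-zero divisor on \(R'/(f_1,\dots,f_{j-1})\).
\item \(H^{a+2k}(G;R')=0\) for \(1\leq k\leq p-2\).
\item If \(h\in R\) and \(\theta\cdot hm=0\) in \(H^{a+2p-1}(G;R')\), then \(\epsilon(h)\in pA\).
\end{enumerate}
\end{prop}

\begin{proof}
We first show (1). By flatness, \(R=(R')^G\), and so \(R[f_j^{-1}]=R'[f_j^{-1}]^G\). For every \(g\neq1\) there is \(s\in X\) with \(gs\neq s\), and then \(g(x_{j,s})-x_{j,s}\) is a unit of \(R'[f_j^{-1}]\). By \cite[Theorem 1.3]{CHR}, this makes \(R[f_j^{-1}]\to R'[f_j^{-1}]\) a \(G\)-Galois extension. In particular, it is finite \'etale.

For (2), note that the \(f_j\) involve disjoint sets of variables and that each is, up to sign, monic in one of them. Hence, \(C\) is a free graded module over the polynomial ring \(\Z_p[f_1,\dots,f_{2p+1}]\). We therefore have short exact sequences
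\[0\to C/(f_1,\dots,f_{j-1})\xrightarrow{f_j}C/(f_1,\dots,f_{j-1})\to C/(f_1,\dots,f_j)\to0.\]
Applying the exact functor \(A\hot-\) and inducting on \(j\) gives the claim.

The stabilizer of a monomial in \(x\) and \(z\) is a Young subgroup. So each graded piece of \(C\) is a finite direct sum of modules as in Proposition \ref{prop_M} (2). Since group cohomology commutes with products, we get (3).

Lastly, we have \(C_n=\Z_p[x]_n\oplus M\). The resulting equivariant projection \(R'\to A\otimes M\) sends \(hm\) to \(\epsilon(h)\otimes m\). Thus, (4) follows from Proposition \ref{prop_M} (3).
\end{proof}

\section{Realizations} \label{chap_real}

In this chapter, we prove the negative parts of Theorem \ref{thm_main}. In Section \ref{sec_hasse} we bound the ideal \((p,v_1)\) of a realization from below. In Sections \ref{sec_obstruction} and \ref{sec_functor} we bound it from above.

\subsection{The Hasse ideal} \label{sec_hasse}

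We call an \(\E_\infty\)-ring \(E\) \emph{even periodic} if it has no odd homotopy groups and \(\pi_2E\) contains a unit. Such a ring is complex orientable. If it is also \(p\)-local, then it receives a map of homotopy ring spectra from \(\BP\), and we write \(v_1\in\pi_{2p-2}E\) for the image of the usual generator.

\begin{defi}
The \emph{Hasse ideal} \(\h(E)\subset\pi_0E\) of a \(p\)-local even periodic \(\E_\infty\)-ring \(E\) is the degree zero part of the ideal \((p,v_1)\subset\pi_*E\).
\end{defi}

The ideal \((p,v_1)\) does not depend on any choices. For every complex orientation of \(E\), it is generated by the coefficients of \(\xi,\xi^2,\dots,\xi^{p^2-1}\) in the \(p\)-series \([p](\xi)\) of the associated formal group law.

Let \(T\) be an even cyclotomic ring and put \(\TC^-=T^{hS^1}\) and \(\TP=\TP(T)\). We recall some standard facts (see \cite{NS} and \cite[Section 6]{BMS}). The homotopy fixed point and Tate spectral sequences degenerate. So \(\TC^-\) and \(\TP\) are even, and the canonical map identifies \(\pi_0\TC^-\) with \(\pi_0\TP\). Choose a complex orientation \(\xi\) of \(\TC^-\). The counit \(\TC^-\to T\) is equivariant for the trivial action on the source, and on homotopy fixed points it induces a \(\pi_*\TC^-\)-algebra map
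\[\pi_*\TC^-[[\xi]]\to\pi_*\TC^-.\]
We write \(t\) and \([p](t)\) for the images of \(\xi\) and \([p](\xi)\). They are the Euler classes of the standard character of \(S^1\) and of its \(p\)-th power. We have \(\TP=\TC^-[t^{-1}]\), so \(\TP\) is even periodic. The Gysin sequence of \(BC_p\to BS^1\) identifies \(T^{tC_p}\) with the cofiber of \([p](t)\) on \(\TP\). Thus, the kernel of \(\pi_*\TP\to\pi_*T^{tC_p}\) is generated by
\[d=[p](t)/t\in\pi_0\TP.\]
Finally, \(\TP\simeq(T^{tC_p})^{hS^1}\) by \cite[Lemma II.4.2]{NS}, as \(T\) is connective and \(p\)-complete. So \(\varphi\) induces an \(\E_\infty\)-map \(\TC^-\to\TP\), which we also denote by \(\varphi\). On \(\pi_0\) it gives the endomorphism used in Definition \ref{def_real}.

\begin{prop} \label{prop_lower}
Let \(T\) be a realization of a prism \((A,I)\). Then some power of \(I\) is contained in \(\h(\TP(T))\).
\end{prop}

\begin{proof}
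Let \(c_j\in\pi_*\TC^-\) be the coefficient of \(\xi^j\) in \([p](\xi)\). There is \(c\in\pi_*\TC^-\) with \(d=\sum_{1\leq j<p^2}c_jt^{j-1}+ct^{p^2-1}\). Applying \(\varphi\) we get
\[\phi(d)=\sum_{1\leq j<p^2}\varphi(c_j)\varphi(t)^{j-1}+\varphi(c)\varphi(t)^{p^2-1}.\]
The \(\varphi(c_j)\) are coefficients of the \(p\)-series for the orientation \(\varphi(\xi)\) of \(\TP\). So those appearing in the sum lie in \((p,v_1)\). The class \(t\) maps to zero in \(\pi_{-2}T=0\). Hence, \(\varphi(t)\) maps to zero in \(\pi_*T^{tC_p}\), and so is divisible by \(d\).

Since \(\phi\) lifts the Frobenius, we deduce that \(d^p\) is a multiple of \(d^{p^2-1}\) in the ring \(A/\h(\TP)\). We have \(p^2-1>p\), and \(dA=\phi^r(I)A\subset(p,I)\) lies in the Jacobson radical of \(A\). Therefore, \(d^p\in\h(\TP)\). The ideals \(dA\) and \(I\) have the same radical modulo \(p\), and \(I\) is finitely generated. The result follows.
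\end{proof}

\subsection{Obstruction} \label{sec_obstruction}

Let \(K\) be a CW complex with a map to \(BG\). We keep the names \(w\) and \(\theta\) for the pullbacks to \(K\) of the classes from Construction \ref{con_w}.

\begin{lem} \label{lem_AH}
Let \(Y\) be a local system of \(p\)-local spectra on \(K\) with no odd homotopy groups, and let \(\iota:\BP\to Y\) be a map from the constant local system. Assume that:
\begin{enumerate}
\item \(w\cdot\iota(1)=0\) in \(H^a(K;\pi_0Y)\),
\item \(H^{a+2k}(K;\pi_{2k}Y)=0\) for \(1\leq k\leq p-2\).
\end{enumerate}
Then \(\theta\cdot\iota(v_1)=0\) in \(H^{a+2p-1}(K;\pi_{2p-2}Y)\).
\end{lem}

\begin{proof}
We compare the Atiyah--Hirzebruch spectral sequences of the two local systems. They have \(E_2^{s,j}=H^s(K;\pi_j)\) and differentials \(d_r:E_r^{s,j}\to E_r^{s+r,j+r-1}\).

The first non-zero homotopy group of \(\BP\) in positive degrees is \(\pi_{2p-2}\BP=\Z_{(p)}v_1\), and the corresponding \(k\)-invariant is a unit multiple of \(\beta P^1\) (\cite{BP}). Hence, in the spectral sequence for \(\BP\), the class \(w\) survives to \(E_{2p-1}\) and \(d_{2p-1}(w)\) is a unit multiple of \(\theta\cdot v_1\). By naturality and (1), the class \(\theta\cdot\iota(v_1)\) is zero on the page \(E_{2p-1}\) for \(Y\).

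For \(2\leq r\leq2p-2\), the source of the differential \(d_r\) with target in bidegree \((a+2p-1,2p-2)\) is a subquotient of \(H^{a+j}(K;\pi_jY)\), where \(j=2p-1-r\) satisfies \(1\leq j\leq2p-3\). This group vanishes for odd \(j\) by evenness and for even \(j\) by (2). So \(\theta\cdot\iota(v_1)\) is already zero on \(E_2\).
\end{proof}

To apply the lemma we need a \(G\)-action, and a realization of \(A\hot B\) does not come with one. The next result supplies it after truncation.

\begin{prop} \label{prop_cover}
Let \(A\) be a flat \(\Z_p\)-algebra, \(R=A\hot B\) and \(R'=A\hot C\). Let \(E\) be an even periodic \(\E_\infty\)-ring with \(\pi_0E=R\), and put \(e=\tau_{[0,2p-2]}E\). Then there is an \(\E_\infty\)-\(e\)-algebra \(e'\) with a \(G\)-action and an equivariant isomorphism of \(\pi_*e\)-algebras \(\pi_*e'\cong R'\otimes_R\pi_*e\).
\end{prop}

\begin{proof}
For a non-empty subset \(S\subset\{1,\dots,2p+1\}\) let \(R'_S=R'[f_j^{-1}:j\in S]\). By Proposition \ref{prop_B} (1), these rings form a diagram of \'etale \(R\)-algebras with \(G\)-action. The functor \(\pi_0\) is an equivalence from \'etale \(e\)-algebras to \'etale \(R\)-algebras (\cite[Theorem 7.5.0.6]{HA}). So the diagram lifts to a diagram of \(\E_\infty\)-\(e\)-algebras \(e_S\) with \(G\)-action, where \(\pi_*e_S=R'_S\otimes_R\pi_*e\). We define
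\[e'=\tau_{\geq0}\lim\nolimits_Se_S.\]

The limit is finite, and its homotopy groups are computed by a spectral sequence
\[E_2^{s,j}=\check H^s\otimes_R\pi_je\ \Rightarrow\ \pi_{j-s}\lim\nolimits_Se_S,\]
where \(\check H^*\) is the cohomology of the \v Cech complex of the \(R'_S\). By Proposition \ref{prop_B} (2), we have \(\check H^0=R'\) and \(\check H^s=0\) for \(s\neq0,2p\). Moreover, \(\pi_je=0\) unless \(0\leq j\leq2p-2\). A differential from \(s=0\) to \(s=2p\) raises \(j\) by \(2p-1\), so it vanishes. The terms with \(s=2p\) contribute only to negative degrees. This gives the formula for \(\pi_*e'\).
\end{proof}

\begin{thm} \label{thm_ring}
Let \(A\) be a flat \(\Z_p\)-algebra and let \(E\) be an even periodic \(\E_\infty\)-ring with a ring isomorphism \(\pi_0E\cong A\hot B\). Then \(\epsilon(\h(E))=pA\).
\end{thm}

\begin{proof}
We use the notation of Proposition \ref{prop_cover}. Choose a unit \(\nu\in\pi_2E\) and write \(v_1=h\nu^{p-1}\), so that \(\h(E)=(p,h)\). The map \(\BP\to E\) factors through \(\tau_{\geq0}E\), and so induces a map \(\BP\to e\). Consider the composite
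\[\iota:\BP\to e\xrightarrow{\,m\,}e\to e',\]
where the middle map is multiplication by \(m\in R=\pi_0e\). It is equivariant for the trivial actions on \(\BP\) and \(e\), so it is a map of local systems on \(BG\).

Powers of \(\nu\) identify the \(G\)-modules \(\pi_{2k}e'\), for \(0\leq k\leq p-1\), with \(R'\). Under these identifications \(\iota(1)=m\) and \(\iota(v_1)=hm\). The hypotheses of Lemma \ref{lem_AH} hold by Proposition \ref{prop_M} (1) and Proposition \ref{prop_B} (3). We conclude that \(\theta\cdot hm=0\) in \(H^{a+2p-1}(G;R')\). By Proposition \ref{prop_B} (4), this means \(\epsilon(h)\in pA\).
\end{proof}

\begin{cor} \label{cor_ring}
Let \((A,I)\) be a \(p\)-torsion free prism. If the prism \(A\hot B\) admits a realization, then \(I\) is nilpotent modulo \(p\).
\end{cor}

\begin{proof}
Let \(T\) be a realization. By Proposition \ref{prop_lower}, some power \(I^N\) lies in \(\h(\TP(T))\). Applying \(\epsilon\) and Theorem \ref{thm_ring} gives \(I^N\subset pA\).
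\end{proof}

\subsection{Functoriality} \label{sec_functor}

We now turn to power series prisms. The idea is to resolve the square-zero extension \(\Z_p\oplus M\) by polynomial \(\delta\)-rings. In order to keep the number of variables finite, we replace \(BG\) by a finite poset. The resolution itself is constructed in Appendix \ref{sec_res}.

\begin{thm} \label{thm_functor}
Let \((A,I)\) be a \(p\)-torsion free prism and let \(E\) be an even periodic \(\E_\infty\)-ring with \(\pi_0E=A\). Suppose there is a functor \(F\) from power series prisms over \((A,I)\) to the \(\infty\)-category of \(E\)-modules, with a natural isomorphism of \(\pi_*E\)-modules \(\pi_*F(R)\cong R\otimes_A\pi_*E\). Then \(\h(E)=pA\).
\end{thm}

\begin{proof}
Let \(K\) be a finite simplicial complex homotopy equivalent to a skeleton of \(BG\) of dimension greater than \(a+2p\). Then \(H^i(G;N)\cong H^i(K;N)\) for every \(G\)-module \(N\) and every \(i\leq a+2p-1\). Let \(\mathcal P\) be the poset of faces of \(K\). Its classifying space is \(K\), so we get a functor \(\mathcal P\to BG\), where we now view \(BG\) as a category with one object.

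Consider the square-zero extension \(\Z_p\oplus M\), with \(M\) in degree \(1\) and \(\phi(M)=0\). It is a graded \(\delta\)-ring with a \(G\)-action. Let \(\Z_p[y]\) be the graded \(\delta\)-ring with \(|y|=1\) and \(\phi(y)=y^p\). Sending \(y\) to \(m\) gives a \(G\)-invariant morphism \(\Z_p[y]\to\Z_p\oplus M\). Restricting along \(\mathcal P\to BG\), we obtain a diagram \(i\mapsto Q(i)\) of graded \(\delta\)-rings under \(\Z_p[y]\).

By Corollary \ref{cor_res}, there is a diagram of simplicial resolutions \(P(i)_\bullet\to Q(i)\) under \(\Z_p[y]\), in which every \(P(i)_\ell\) is a finitely generated polynomial graded \(\delta\)-ring. Each \(A\hot P(i)_\ell\) is then a power series prism, so we can define a functor from \(\mathcal P\) to \(E\)-modules by
\[Y(i)=\big|F\big(A\hot P(i)_\bullet\big)\big|.\]
Since \(A\hot-\) is exact, the \(E^2\)-page of the spectral sequence of this geometric realization is concentrated in simplicial degree zero. Hence, naturally in \(i\),
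\[\pi_*Y(i)\cong(A\otimes Q(i))\otimes_A\pi_*E.\]
In particular, \(Y\) inverts all morphisms of \(\mathcal P\), so it is a local system on \(K\). Its odd homotopy groups vanish, and each even one is the local system associated to the \(G\)-module \(A\oplus(A\otimes M)\).

By construction, \(Y\) receives a map from the constant diagram \(F(A[[y]])\). Let \(\iota\) be the composite
\[\BP\to E\xrightarrow{\,y\,}F(A[[y]])\to Y.\]
Write \(v_1=h\nu^{p-1}\) with \(\nu\in\pi_2E\) a unit. Then \(\iota(1)=1\otimes m\) and \(\iota(v_1)=(h\otimes m)\nu^{p-1}\). The hypotheses of Lemma \ref{lem_AH} hold by Proposition \ref{prop_M} (1) and (2), the latter with \(H=G\). So \(\theta\cdot(h\otimes m)=0\), and Proposition \ref{prop_M} (3) gives \(h\in pA\).
\end{proof}

\begin{cor} \label{cor_functor}
Let \((A,I)\) be a \(p\)-torsion free prism. If the power series prisms over \((A,I)\) admit a functorial realization, then \(I\) is nilpotent modulo \(p\).
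\end{cor}

\begin{proof}
Let \(R\mapsto T(R)\) be a functorial realization. Since \(A\) is the initial power series prism, \(F(R)=\TP(T(R))\) refines to a functor to modules over \(E=\TP(T(A))\). It satisfies the hypothesis of Theorem \ref{thm_functor}, so \(\h(E)=pA\). We conclude by Proposition \ref{prop_lower}.
\end{proof}

\section{Examples} \label{chap_ex}

We first treat the case in which the obstruction vanishes, which completes the proof of Theorem \ref{thm_main}. We then spell out the consequences for transversal prisms.

\subsection{Crystalline prisms}

In characteristic \(p\) one can obtain realizations by base change from \(\THH(\F_p)\). We use the following results of \cite[Section IV.4]{NS}. We have \(\pi_*\THH(\F_p)=\F_p[\sigma]\) with \(|\sigma|=2\), and \(\pi_0\THH(\F_p)^{tC_p}=\F_p\). In the homotopy fixed point spectral sequence, \(p\) is detected by a unit multiple of \(\sigma t\). Lastly, there is a map of cyclotomic \(\E_\infty\)-rings \(\Z_p^\triv\to\THH(\F_p)\), where the superscript denotes the trivial cyclotomic structure.

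\begin{prop} \label{prop_crys}
Let \((A,I)\) be a prism with \(\phi^r(I)A=pA\) for some \(r\geq0\). Then the \(p\)-torsion free prisms over \((A,I)\) admit a functorial realization.
\end{prop}

\begin{proof}
Let \((R,IR)\) be such a prism. Let \(R^\phi\) be the cyclotomic \(\E_\infty\)-ring obtained from \(R^\triv\) by precomposing its Frobenius with \(\phi:R\to R\). It is a \(\Z_p^\triv\)-algebra, functorially in \(R\). We put
\[T(R)=\THH(\F_p)\otimes_{\Z_p^\triv}R^\phi.\]
As \(R\) is flat over \(\Z_p\), we have \(\pi_*T(R)=(R/p)[\sigma]\). So \(T(R)\) is an even cyclotomic ring.

The action on \(R^\phi\) is trivial, which gives a natural ring map \(R\to\pi_0T(R)^{hS^1}\). The homotopy fixed point filtration on the target is complete, with graded pieces \((R/p)\cdot(\sigma t)^j\). Since \(p\) is detected by a unit multiple of \(\sigma t\), the map carries the \(p\)-adic filtration to this filtration and is an isomorphism on graded pieces. As \(R\) is \(p\)-adically complete, we get \(R\cong\pi_0\TP(T(R))\).

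The map \(R^\phi\to T(R)\) is cyclotomic, so under this isomorphism \(\varphi\) induces \(\phi\). The element \(d\) of Section \ref{sec_hasse} can be taken to be the image of the corresponding element for \(\THH(\F_p)\). Hence, it generates \(pR=\phi^r(I)R\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let \(B\) be the ring of Construction \ref{con_B}. The implication (1)\(\Rightarrow\)(2) is Proposition \ref{prop_crys}. Condition (2) implies (3), and it implies (4) by Lemma \ref{lem_prism}. In view of Lemma \ref{lem_nilp}, the implications (3)\(\Rightarrow\)(1) and (4)\(\Rightarrow\)(1) are Corollary \ref{cor_functor} and Corollary \ref{cor_ring}.
\end{proof}

\subsection{Transversal prisms}

Let \((A,I)\) be a non-zero transversal prism. Since \(A/I\) is \(p\)-torsion free, the map \(I/p\to A/p\) is injective. So the image of \(I\) is an invertible ideal of the non-zero ring \(A/p\), and it is not nilpotent. Corollary \ref{cor_ring} and Lemma \ref{lem_prism} now give the following.

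\begin{cor}
Let \((A,I)\) be a non-zero transversal prism. Then \(A\hot B\) is a transversal prism that admits no realization.
\end{cor}

\begin{cor} \label{cor_modules}
Let \(T\) be a realization of a non-zero transversal prism \((A,I)\). Then there is no functor \(F\) from power series prisms over \((A,I)\) to \(\TP(T)\)-modules with a natural isomorphism of \(\pi_*\TP(T)\)-modules \(\pi_*F(R)\cong R\otimes_A\pi_*\TP(T)\).
\end{cor}

\begin{proof}
By Proposition \ref{prop_lower}, we have \(\h(\TP(T))\neq pA\). Now apply Theorem \ref{thm_functor}.
\end{proof}

\begin{ex}[The Breuil--Kisin prism] \label{ex_BK}
Let \(A=\Z_p[[u]]\) with \(\phi(u)=u^p\) and \(I=(u-p)\). The non-realizable prism \(R=A\hot B\) is a quotient of a power series ring over \(A\), so it is a complete Noetherian local ring. Recall that each \(B_k\) is a direct summand of \(\Z_p[x,z]_k\). Hence, for every ideal \(\mathfrak a\subset A\), the ring \(R/\mathfrak aR=\prod_k(A/\mathfrak a)\otimes B_k\) embeds into \((A/\mathfrak a)[[x,z]]\). In particular, \(R\), \(R/p\), \(R/IR\) and \(R/(p,I)\) are all domains.

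A power series prism over \(A\) is a complete regular local ring, and so is its quotient by \(I\). Thus, by Corollary \ref{cor_functor}, already the prisms with these two properties admit no functorial realization. The same statements hold for the \(q\)-de Rham prism.
\end{ex}

\begin{ex}[Perfect prisms]
Let \(S\) be a non-zero \(p\)-torsion free perfectoid ring. Its prism \(A_{\inf}(S)\) is transversal. The perfect prisms over it are realized functorially by topological Hochschild homology. By Corollary \ref{cor_modules}, the resulting functor \(\TP\) does not extend to power series prisms over \(A_{\inf}(S)\) with the expected homotopy groups, not even as a functor to \(\TP(S;\Z_p)\)-modules.
\end{ex}

\appendix

\section{Polynomial resolutions of \(\delta\)-rings} \label{sec_res}

In this appendix, we construct the resolutions used in Section \ref{sec_functor}. Free \(\delta\)-rings are not finitely generated, so the usual resolution does not suffice. Instead, we follow the step by step construction of Andr\'e (\cite{Andre}) and choose a \(\delta\)-structure along the way. We use that limits and colimits of \(\delta\)-rings are computed on underlying rings (\cite[Remark 2.7]{BS}).

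A simplicial graded \(\delta\)-ring \(P\) is \emph{polynomial} if each \(P_\ell\) is the polynomial ring over \(\Z_p\) on a given finite set of homogeneous generators of positive degree, and degeneracies send generators to generators. A \emph{polynomial extension} is a morphism between two such objects that is given by an inclusion of the sets of generators. A \emph{resolution} of a graded \(\delta\)-ring \(Q\) is a morphism \(P\to Q\) to the constant simplicial object that is a weak equivalence.

\begin{alem} \label{lem_res}
Let \(Q\) be a finitely generated graded \(\delta\)-ring and let \(P'\) be polynomial. Then every morphism \(P'\to Q\) factors as a polynomial extension \(P'\to P\) followed by a resolution \(P\to Q\).
\end{alem}

\begin{proof}
For a simplicial object \(P\) over \(Q\) consider the matching ring
\[W_\ell(P)=\Hom(\partial\Delta^\ell,P)\times_{\Hom(\partial\Delta^\ell,Q)}Q.\]
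It is a graded \(\delta\)-ring which depends only on the terms of \(P\) in simplicial degrees below \(\ell\). The morphism \(P\to Q\) is a trivial Kan fibration if every \(P_\ell\to W_\ell(P)\) is surjective. It is therefore enough to show the following: given a polynomial \(P\) over \(Q\) and \(\ell\geq0\), there is a polynomial extension over \(Q\) that changes nothing below degree \(\ell\) and makes the \(\ell\)-th of these maps surjective. We can then do this for \(\ell=0,1,2,\dots\) and take the union.

Put \(U=P_\ell\) and \(W=W_\ell(P)\). We claim that \(W\) is generated as a \(U\)-algebra by finitely many homogeneous elements of positive degree. For \(\ell=0\) this is clear, as \(W=Q\). Let \(\ell\geq1\) and write elements of \(W\) as tuples of faces. Horns in simplicial groups can be filled, so every element of \(W\) is the sum of an element in the image of \(U\) and one of the form \((b,0,\dots,0)\). The possible \(b\) form a homogeneous ideal of \(P_{\ell-1}\) with zero part of degree \(0\), namely the intersection of the kernels of all face maps, or the kernel of \(P_0\to Q\) if \(\ell=1\). This ideal is finitely generated because \(P_{\ell-1}\) is Noetherian, and \(U\) acts on it through the surjection \(d_0:U\to P_{\ell-1}\). The claim follows.

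We thus have a graded surjection \(U'=U[y_1,\dots,y_k]\to W\). Let \(\mu_i\) be the image of \(y_i\), and choose a homogeneous lift \(g_i\in U'\) of \(\delta(\mu_i)\), of degree \(p|y_i|\). Setting \(\phi(y_i)=y_i^p+pg_i\) makes \(U'\) a graded \(\delta\)-ring and \(U\to U'\to W\) morphisms of graded \(\delta\)-rings.

Write \(\odot\) for the copower of a \(\delta\)-ring with a simplicial set. The maps \(U=P_\ell\) and \(U'\to W\) define a morphism from the source of
\[(U\odot\Delta^\ell)\otimes_{U\odot\partial\Delta^\ell}(U'\odot\partial\Delta^\ell)\to U'\odot\Delta^\ell\]
to \(P\), and a compatible morphism from the target to \(Q\). Form the pushout. In simplicial degree \(j\) it is obtained from \(P_j\) by adjoining one copy of the variables \(y_1,\dots,y_k\) for each surjection \([j]\to[\ell]\). So it is a polynomial extension of \(P\), it agrees with \(P\) below degree \(\ell\), and in degree \(\ell\) it is \(U'\). This is what we wanted.
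\end{proof}

\begin{acor} \label{cor_res}
Let \(\mathcal P\) be a finite poset and let \(i\mapsto Q(i)\) be a functor from \(\mathcal P\) to finitely generated graded \(\delta\)-rings under \(\Z_p[y]\). Then there is a functor \(i\mapsto P(i)\) to polynomial simplicial graded \(\delta\)-rings under \(\Z_p[y]\), together with resolutions \(P(i)\to Q(i)\) under \(\Z_p[y]\) that are natural in \(i\).
\end{acor}

\begin{proof}
We proceed by induction along the partial order. Let \(P'(i)\) be the colimit of the \(P(j)\) with \(j<i\), taken under the constant simplicial object \(\Z_p[y]\). Assume that each \(P'(j)\to P(j)\) with \(j<i\) is a polynomial extension. Adding the elements \(j<i\) one at a time, in an order compatible with \(\mathcal P\), exhibits \(\Z_p[y]\to P'(i)\) as a finite composite of pushouts of these extensions. So \(P'(i)\) is polynomial. We obtain \(P(i)\) by applying Lemma \ref{lem_res} to the morphism \(P'(i)\to Q(i)\).
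\end{proof}

\begin{thebibliography}{BMS19}

\bibitem[AH62]{AH}
M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem[AKN23]{AKN}
B. Antieau, A. Krause and T. Nikolaus, \emph{Prismatic cohomology relative to \(\delta\)-rings}, arXiv:2310.09655.

\bibitem[And74]{Andre}
M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem[BH87]{BH}
D. J. Benson and N. Habegger, \emph{Varieties for modules and a problem of Steenrod}, J. Pure Appl. Algebra 44 (1987), 13--34.

\bibitem[BMS19]{BMS}
B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral \(p\)-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 129 (2019), 199--310.

\bibitem[BP66]{BP}
E. H. Brown and F. P. Peterson, \emph{A spectrum whose \(Z_p\) cohomology is the algebra of reduced \(p^{th}\) powers}, Topology 5 (1966), 149--154.

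\bibitem[BS22]{BS}
B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022), 1135--1275.

\bibitem[Car81]{Carlsson}
G. Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. 64 (1981), 171--174.

\bibitem[CHR65]{CHR}
S. U. Chase, D. K. Harrison and A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965), 15--33.

\bibitem[CNY24]{CNY}
S. Carmeli, T. Nikolaus and A. Yuan, \emph{Maps between spherical group rings}, arXiv:2405.06448.

\bibitem[Lur17]{HA}
J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[NS18]{NS}
T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[Sch]{Scholze}
P. Scholze, MathOverflow post 386521, as cited in \cite{CNY}.

\bibitem[Ser58]{Serre}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique \(p\)}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

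\end{thebibliography}

\end{document}
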